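\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{hyp}{Hypothesis}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}^1}
\newcommand\E{\mathbb{E}}
\newcommand\Mean{\mathbb{M}}
\newcommand\Be{\mathsf{B}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}

\title{Distorted plane waves in a chaotic cavity are random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We send a plane wave into a planar billiard through a small aperture in its wall. The billiard is assumed to be ergodic, to have a positive Lyapunov exponent and to satisfy a transversality condition; the Bunimovich stadium and the Sinai billiard are examples. We show that, for most incoming directions, the resulting generalized eigenfunctions satisfy Berry's random wave conjecture, when the frequency goes to infinity along a set of density one and the aperture then shrinks. We deduce that their number of nodal domains follows the Nazarov--Sodin law. No random or generic perturbation is made, and no pressure condition or resolvent estimate is used.
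\end{abstract}

\section{Introduction}

Let $M\subset\R^2$ be a billiard table: a bounded connected open set whose boundary consists of finitely many smooth compact arcs, meeting only at their endpoints, each of which is a segment or has nowhere vanishing curvature. We remove from the wall an open arc $A_\eps$ of length $\eps$, placed anywhere on the part of $\partial M$ that lies on the boundary of the convex hull of $M$. Let $\Omega$ be the unbounded component of the complement of $\partial M\setminus A_\eps$. It contains the cavity $M$.

For $\lambda>0$ and $\xi\in\Sp$, the \emph{distorted plane wave} $E_\lambda(\cdot,\xi)$ is the unique solution of
\begin{equation}\label{dpw}
(\Delta+\lambda^2)E_\lambda=0\ \text{ in }\Omega,\qquad E_\lambda|_{\partial\Omega}=0,\qquad E_\lambda-e^{i\lambda x\cdot\xi}\ \text{ is outgoing}.
\end{equation}
The boundary condition means that $E_\lambda$ is locally in $H^1_0(\Omega)$.

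Ingremeau \cite{Ing1} proposed to study distorted plane waves as one studies the eigenfunctions of a closed chaotic system, through their semiclassical measures, their size and their nodal domains. His results concern very open systems, in which a topological pressure is negative. The waves are then absolutely convergent sums of WKB states, whose form depends on the details of the system.

We consider the opposite regime, in which a ray stays in the cavity for a long time. Here one expects a universal answer. Berry \cite{Ber} conjectured that, at the scale of the wavelength, the eigenfunctions of a chaotic system look like an isotropic Gaussian field. For scattering states the relevant field is the centred complex Gaussian field $\Be$ on $\R^2$ with
\[
\E\big[\Be(y)\overline{\Be(y')}\big]=J_0(|y-y'|),\qquad \E\big[\Be(y)\Be(y')\big]=0 .
\]
The conjecture has been tested numerically on the stadium \cite{MK}, and its consequences for nodal domains \cite{BS} have been measured in open microwave cavities \cite{KHSG}. We shall prove it for the functions (\ref{dpw}), in the limit of a small aperture.

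\subsubsection*{Hypotheses on the classical dynamics}

Our assumptions concern only the \emph{closed} billiard. They are stated precisely in section \ref{s:hyp}.
\begin{itemize}
\item \emph{Ergodicity assumption}: the billiard flow is ergodic for the Liouville measure.
\item \emph{Hyperbolicity assumption}: its Lyapunov exponent is positive. Hyperbolicity need not be uniform, and there may be corners, glancing rays, caustics and bouncing ball orbits.
\item \emph{Transversality assumption}: along a typical orbit, flat wave fronts do not come exponentially close to the stable direction.
\end{itemize}
All three hold for the stadium and for the Sinai billiard (Example \ref{examples}).

\subsubsection*{Statement of the results}

Pick a point of $M$ and a direction uniformly at random, and follow the ray backwards. Almost surely it came in through the aperture. Let $\nu_\eps$ be the law of the direction $\xi$ in which it came in. We shall see that
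\[
d\nu_\eps(\xi)=\sigma_\eps(\xi)^2\,\frac{d\xi}{2\pi},
\]
where $\sigma_\eps(\xi)^2$ is the mean intensity in $M$ that geometrical optics assigns to the incoming direction $\xi$. Thus $\nu_\eps$ weights each direction by the energy it stores in the cavity.

A set $\mathcal F\subset(0,\infty)$ has \emph{density one} if $|\mathcal F\cap[0,\Lambda]|/\Lambda\to1$ as $\Lambda\to\infty$. We write $B_R$ for the open disc of radius $R$ centred at the origin.

\begin{theorem}\label{berry}
Suppose that Hypotheses \ref{erg}, \ref{hyper} and \ref{trans} hold. For each $\eps$ there is a set of frequencies $\mathcal F_\eps$ of density one with the following property. Let $U\Subset M$ be a non-empty open set, let $k\in\mathbb N$ and $R>0$, and let $G$ be a bounded continuous function on $C^k(\overline{B}_R)$. Then
\[
\lim_{\eps\to0}\ \limsup_{\substack{\lambda\to\infty\\ \lambda\in\mathcal F_\eps}}\ \int_{\Sp}\bigg|\frac1{|U|}\int_U G\Big(\frac{E_\lambda(x+\cdot/\lambda,\xi)}{\sigma_\eps(\xi)}\Big)dx-\E\,G(\Be)\bigg|\,d\nu_\eps(\xi)=0 .
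\]
\end{theorem}

The absolute value is inside the integral in $\xi$, so this is a statement about individual eigenfunctions. Only the point of observation $x$ is sampled. For instance, the values of $|E_\lambda(\cdot,\xi)|^2/\sigma_\eps(\xi)^2$ in $U$ become exponentially distributed.

Nazarov and Sodin \cite{NS} proved that the expected number of nodal domains of $\re\Be$ contained in $B_R$ is $(c_{NS}+o(1))|B_R|$, for a constant $c_{NS}>0$. Let $\mathcal N_\lambda(\xi)$ be the number of nodal domains of $\re E_\lambda(\cdot,\xi)$ whose closure is contained in $M$.

\begin{theorem}\label{nodal}
Under the hypotheses of Theorem \ref{berry},
\[
\lim_{\eps\to0}\ \limsup_{\substack{\lambda\to\infty\\ \lambda\in\mathcal F_\eps}}\ \int_{\Sp}\Big|\frac{\mathcal N_\lambda(\xi)}{\lambda^2}-c_{NS}|M|\Big|\,d\nu_\eps(\xi)=0 .
\]
\end{theorem}

\begin{remark}
The limits are taken in the order written: the aperture is small, but many wavelengths wide. We say nothing about the exceptional frequencies, and we do not prove Berry's conjecture for the Dirichlet eigenfunctions of the closed billiard. The restriction to dimension two is essential in our proof of (\ref{zygmund}) below.
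\end{remark}

\subsubsection*{Idea of proof}

At most frequencies, $E_\lambda$ is given in $L^2$ by geometrical optics (Theorem \ref{expansion}). Near a point $x$ it therefore looks like a sum of plane waves, one for each ray from $\xi$ to $x$, with directions $v_j(x,\xi)$ and intensities $I_j(x,\xi)$. If the $v_j$ were rationally independent, these waves would behave like independent random variables. We do not know that they are, and we do not try to prove it.

We use instead Van Vleck's formula $|\partial_\xi v_j|=I_j$. For almost every $(x,\xi)$, an integer relation $\sum n_jv_j=0$ can be differentiated in $\xi$, and this gives a second relation between vectors of lengths $I_j$. Hence a wave cannot resonate with a bounded number of much weaker ones. By hyperbolicity, the intensity decays exponentially along a ray, so in a nearly closed cavity the $I_j$ are spread over many dyadic scales. When the waves are grouped by intensity, their sum behaves like a lacunary series, and it obeys a central limit theorem whatever relations hold inside each group.

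\subsubsection*{Relation to other works}

Semiclassical measures of distorted plane waves were described under a pressure condition in \cite{GN,Ing1,Ing2}. In non-positive curvature this condition can be replaced by a resolvent bound in a strip \cite{Ing3}, which is now known for many surfaces \cite{BD,Tao}. Dyatlov and Guillarmou \cite{DG} need only a trapped set of measure zero, because they average over frequencies and directions. Theorem \ref{expansion} is based on the same averaging. A lower bound on the number of nodal domains was proved in \cite{Ing4}, for sums of two distorted plane waves and generic metrics.

We use the formulation of Berry's conjecture given in \cite{Ing5,ABL}. Gaussian limits are known for some eigenfunctions of the flat torus \cite{Bou,BW} and for specially constructed Euclidean waves \cite{RS}, where chaos plays no role. The work closest to ours is that of Ingremeau and Rivera \cite{IR}. They show that a \emph{generic} Lagrangian state on a negatively curved manifold evolves into a random wave, when first the frequency and then the time go to infinity. Genericity is what gives them rational independence. In \cite{IV} it is replaced by a random perturbation of the Hamiltonian. Theorem \ref{berry} concerns exact eigenfunctions of a given operator, and does not require uniform hyperbolicity.

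We borrow several ideas. Averaging over translates of a wavelength-sized window is Bourgain's derandomisation \cite{Bou}. The proof of Proposition \ref{clt} adapts the central limit theorems of Salem and Zygmund \cite{SZ} and of McLeish \cite{McL}, and uses Zygmund's $L^4$ estimate on the circle \cite{Zyg}.

\subsubsection*{Organisation of the paper}

Section \ref{s:classical} describes the rays which reach a point of the cavity. Section \ref{s:eigen} justifies geometrical optics, and section \ref{s:clt} contains the central limit theorem. Theorems \ref{berry} and \ref{nodal} are proved in sections \ref{s:proof} and \ref{s:nodal}.

\section{Propagation of wave fronts}\label{s:classical}

\subsection{Rays and intensities}\label{s:rays}

In this subsection, $\Omega$ may be the unbounded component of the complement of any finite union of smooth compact arcs. Let $D\subset\Omega$ be a bounded open set. We identify $v\in\Sp$ with its angle $\theta$, and equip $SD=D\times\Sp$ with the Liouville measure $dL=dx\,d\theta$.

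We call $\rho=(x,v)\in SD$ \emph{incoming} if its backward ray goes to infinity after meeting $\partial\Omega$ finitely many times, each time transversally and at a smooth point. Incoming points form an open set. On this set, the direction $\Xi(\rho)$ of the ray before its first reflection is a smooth function. We assume that
\begin{equation}\label{escape}
\text{almost every point of } SD \text{ is incoming}.
\end{equation}

Let $J$ be the Jacobi field along the ray which equals $1$ before the first reflection, so that $|J(\rho)|$ measures the width at $\rho$ of an initially parallel beam. Its Wronskian with the Jacobi field obtained by varying $\theta$ at fixed $x$ has constant modulus. Evaluating it at both ends of the ray gives $|\partial_\theta\Xi(\rho)|=|J(\rho)|$.

On each straight piece of the ray, $J$ vanishes at most once. Hence the open set $\mathcal R$ of incoming points where $J\neq0$ has full measure. On $\mathcal R$ we define the \emph{intensity} $I=1/|J|$. The map
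\[
\pi:\mathcal R\to D\times\Sp,\qquad \pi(x,v)=(x,\Xi(x,v)),
\]
is a local diffeomorphism. We call the points of $\pi^{-1}(x,\xi)$ the \emph{waves} at $(x,\xi)$.

Cover almost all of $\mathcal R$ by countably many disjoint open balls on which $\pi$ is injective. Let $U_j$, $j\ge1$, be their images, and write $(x,v_j(x,\xi))$ for the inverse of $\pi$ on $U_j$. Set $I_j=I(x,v_j)$ on $U_j$ and $I_j=0$ elsewhere. Sums over $j$ will always run over the indices with $(x,\xi)\in U_j$. For almost every $(x,\xi)$ these indices label all the waves, and the corresponding $v_j$ are distinct. We have Van Vleck's formula
\begin{equation}\label{vanvleck}
|\partial_\xi v_j|=I_j ,
\end{equation}
and therefore, for every $g\in L^1(SD)$,
\begin{equation}\label{area}
\sum_j\int_{U_j}g(x,v_j)\,I_j\,dx\,d\xi=\int_{SD}g\,dL .
\end{equation}

\subsection{Assumptions on the billiard}\label{s:hyp}

We now take $D=M$, and denote by $\Phi^t$ the flow of the closed billiard. We let the billiard map $F$ act on oriented chords of $M$. As local coordinates of a chord we use its direction $\theta$ and the signed distance $b$ of its line to the origin. Then $F$ preserves $d\theta\,db$, and $\Phi^t$ is a suspension of $F$ with bounded roof function. A tangent direction in the space of chords describes an infinitesimal wave front. Up to sign, $db/d\theta$ is the position of its focal point on the line.

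\begin{hyp}[Ergodicity]\label{erg}
The map $F$ is ergodic.
\end{hyp}

\begin{hyp}[Hyperbolicity]\label{hyper}
The Lyapunov exponents $\pm\gamma$ of $F$ satisfy $\gamma>0$.
\end{hyp}

Let $E^u(z)$ and $E^s(z)$ be the Oseledets lines at a chord $z$, and let $e^s(z)$ be a unit vector in $E^s(z)$.

\begin{hyp}[Transversality]\label{trans}
For almost every $z$, we have $\frac1n\log|d\theta(e^s(F^{-n}z))|\to0$ as $n\to\infty$.
\end{hyp}

\begin{example}\label{examples}
The stadium and the square with a disc removed satisfy Hypotheses \ref{erg} and \ref{hyper} \cite{Bun,Sin}. In both, the unstable front leaving a curved wall has its focal point at bounded distance from the point of reflection \cite[Chapters 4 and 8]{CM}. A flat wall merely reflects the focal point. By time reversal, the distance to the focal point of $E^s(F^{-n}z)$ is at most a constant plus the length travelled until the next collision with a curved wall. This is $O_z(n)$. Hence $|d\theta(e^s(F^{-n}z))|\geq c(z)/n$, and Hypothesis \ref{trans} holds.
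\end{example}

\subsection{Statement of the result}

For a chord $z$, let $n_\eps(z)$ be the least $n\ge0$ such that $F^{-n}z$ starts on $A_\eps$. By ergodicity it is finite almost everywhere. Since $F$ preserves the measure, $n_\eps\to\infty$ in measure as $\eps\to0$. A ray which leaves through $A_\eps$ leaves the convex hull of $M$ and never returns. Hence (\ref{escape}) holds, and $\Xi=\theta(F^{-n_\eps(z)}z)$ along the chord $z$. By (\ref{area}),
\[
\sigma_\eps(\xi)^2=\frac1{|M|}\sum_j\int_MI_j(x,\xi)\,dx .
\]
For a function $f$ on $\Sp$, with mean value $\bar f$, define the following functions of $(x,\xi)$:
\[
m_f=\sum_jI_jf(v_j),\qquad
\delta=\sup_{k\in\Z}\ \sum_{2^k\le I_j<2^{k+1}}I_j,\qquad
\alpha=\sum_{j:\ v_j=-v_i\text{ for some }i}I_j .
\]

\begin{theorem}\label{rays}
Suppose that Hypotheses \ref{erg}, \ref{hyper} and \ref{trans} hold, and let $f$ be a real Lipschitz function on $\Sp$. As $\eps\to0$, the functions $m_f-\bar f\sigma_\eps^2$, $\delta$ and $\alpha$ all tend to zero in $L^1(M\times\Sp)$.
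\end{theorem}

\subsection{Proof of Theorem \ref{rays}}

\subsubsection{An inclination lemma}

The derivatives of $F^{\pm1}$ grow at most like an inverse power of the distance to the singular set, and the logarithm of this distance is integrable \cite[Part V]{KS}. The Oseledets--Pesin reduction and the tempering lemma \cite[Supplement]{KH} therefore provide Pesin charts, which we rescale to unit size. Precisely, for every $\eta>0$ and almost every $z$ there are affine maps $\Theta_k$, $k\geq0$, with the following properties.
\begin{itemize}
\item $\Theta_k(0)=F^{-k}z$, and $\Theta_k$ sends the two coordinate axes to $E^u$ and $E^s$. Moreover $\|D\Theta_k\|\le1$ and $\|D\Theta_k^{-1}\|\le C(z)e^{\eta k}$.
\item The map $f_k=\Theta_{k+1}^{-1}\circ F^{-1}\circ\Theta_k$ is smooth on the unit disc, where $\|D^2f_k\|\le\eta$.
\item $Df_k(0)=\operatorname{diag}(\mathsf a_k,\mathsf b_k)$, with $|\mathsf a_k|\le e^{-\gamma+\eta}$ and $|\mathsf b_k|\ge e^{\gamma-\eta}$.
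\end{itemize}
Write $\omega=3\gamma/4$ and $\xi_n=\theta\circ F^{-n}$.

\begin{lemma}\label{inclination}
For almost every $z$ there is a constant $C_z$ such that, for all large $n$, the level set of $\xi_n$ through $z$ contains a smooth arc $z(t)$, $|t|\le\frac14$, with $z(0)=z$, $C_z^{-1}\le|z'(t)|\le C_z$, and
\begin{align}
|F^{-k}z(t)-F^{-k}z|&\le 3|t|e^{-\omega k}\qquad(0\le k\le n),\label{shadow}\\
|d\xi_n(z(t))-d\xi_n(z)|&\le C_z|t|\,|d\xi_n(z)| .\label{distortion}
\end{align}
Furthermore, $\ker d\xi_n(z)\to E^u(z)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $\eta$ small in terms of $\gamma$, and use coordinates $(u,s)$ in the charts. The function $\theta\circ\Theta_n$ is affine, with differential $\beta_n(q_n\,du+ds)$. By Hypothesis \ref{trans}, $|q_n|\le e^{2\eta n}$ for large $n$.

We look for an orbit $p_k=(u_k,s_k)$, $0\le k\le n$, with $u_0=t$ and $s_n=-q_nu_n$. Let $(N^u_k,N^s_k)$ be the nonlinear part of $f_k$. Put $\mathsf a_{l,k}=\mathsf a_l\cdots\mathsf a_{k-1}$, and define $\mathsf b_{l,k}$ in the same way. The orbit is a fixed point of the map $p\mapsto\tilde p$ given by
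\[
\tilde u_k=\mathsf a_{0,k}\,t+\sum_{l<k}\mathsf a_{l+1,k}N_l^u(p_l),\qquad
\tilde s_k=-\mathsf b_{k,n}^{-1}\,q_n\tilde u_n-\sum_{k\le l<n}\mathsf b_{k,l+1}^{-1}N_l^s(p_l).
\]
Work on the unit ball of the norm $\|p\|=\max_ke^{\omega k}|p_k|$. There, $p\mapsto N_l(p_l)$ has Lipschitz constant at most $\eta e^{-2\omega l}$. Since $2\omega>\gamma$, the Lipschitz constant of $\tilde u_k$ is $O(\eta e^{-(\gamma-\eta)k})$. Since $\gamma-3\eta\ge\omega$, that of $\tilde s_k$ is $O(\eta e^{-\omega k})$. The map is thus a contraction. Its fixed point is smooth in $t$, with $p(0)=0$ and $\|p'(t)\|\le3$. Setting $z(t)=\Theta_0(p_0(t))$, we obtain (\ref{shadow}) and the bounds on $z'$.

Let $\beta_k(q_k\,du+ds)$ be the differential of $\theta\circ\Theta_n\circ f_{n-1}\circ\dots\circ f_k$ at $p_k(t)$. The entries $e_{il}$ of $Df_k(p_k)-Df_k(0)$ are $O(\eta|t|e^{-\omega k})$, and
\[
\frac{\beta_k}{\beta_{k+1}}=\mathsf b_k+e_{22}+e_{12}q_{k+1},\qquad
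q_k=\frac{(\mathsf a_k+e_{11})q_{k+1}+e_{21}}{\mathsf b_k+e_{22}+e_{12}q_{k+1}} .
\]
If $|q_{k+1}|\le e^{2\eta(k+1)}$, these formulas give
\[
\frac{\beta_k}{\beta_{k+1}}=\mathsf b_k\big(1+O(\eta|t|e^{-\gamma k/2})\big),\qquad
q_k=\frac{\mathsf a_k}{\mathsf b_k}\,q_{k+1}+O(\eta|t|e^{-\gamma k/2}),
\]
and in particular $|q_k|\le e^{2\eta k}$. By downward induction these estimates hold for all $k$. Therefore $\beta_0(t)=\beta_0(0)(1+O(t))$ and $q_0(t)=q_0(0)+O(t)$, which is (\ref{distortion}). Finally, $q_0(0)=q_n\mathsf a_{0,n}/\mathsf b_{0,n}\to0$.
\end{proof}

\subsubsection{Most waves are wide}

We say that $\rho=(x,v)\in\mathcal R$ is \emph{$r$-wide} if $B(x,r)\subset M$ and if there is a continuous map $x'\mapsto\rho(x')=(x',v(x'))$ from $B(x,r)$ to $\mathcal R$ such that $\rho(x)=\rho$ and
\begin{equation}\label{wide}
\Xi(\rho(x'))=\Xi(\rho),\qquad |v(x')-v|+\Big|\log\frac{I(\rho(x'))}{I(\rho)}\Big|\le\frac{|x'-x|}r .
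\end{equation}
Let $m^r(x,\xi)$ be the total intensity of the waves at $(x,\xi)$ which are not $r$-wide.

\begin{lemma}\label{widelemma}
We have $\lim_{r\to0}\limsup_{\eps\to0}\|m^r\|_{L^1(M\times\Sp)}=0$.
\end{lemma}

\begin{proof}
By (\ref{area}), this norm is the measure of the set of points which are not $r$-wide. Let $\rho=(x,v)$ lie on a chord $z$ to which Lemma \ref{inclination} applies. Suppose that $x$ is not the focal point of $E^u(z)$, which is true for almost every $\rho$.

The vector $z'(t)$ spans $\ker d\xi_n(z(t))$, so by (\ref{distortion}) it makes an angle $O(t)+o_n(1)$ with $E^u(z)$. By the inverse function theorem, for large $n$ the chords $z(t)$ with $|t|$ small foliate a neighbourhood of $x$ whose size does not depend on $n$. The chord through $x'$ has $t=O(|x'-x|)$.

Let $e(x')$ be the tangent vector at this chord to the pencil of lines through $x'$, normalised by $d\theta(e(x'))=1$. Since $e(x)\notin E^u(z)$, we have $|d\xi_n(z)e(x)|\ge c|d\xi_n(z)|$ for large $n$. Hence (\ref{distortion}) gives
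\[
|d\xi_n(z(t))e(x')|=|d\xi_n(z)e(x)|\,\big(1+O(|x'-x|)\big).
\]
Take $n=n_\eps(z)$. As long as $n_\eps(z(t))=n$, the left-hand side is $1/I(\rho(x'))$, and (\ref{wide}) follows for small $r$. The constants and the threshold for $n$ depend only on $\rho$. They are therefore uniform outside a set of arbitrarily small measure, independent of $\eps$. Recall also that $n_\eps\to\infty$ in measure.

It remains to ensure that $n_\eps(z(t))$ is constant for $|t|\le Cr$. If it is not, one of the chords $F^{-k}z(t)$, $k\le n$, passes through an endpoint of $A_\eps$. By (\ref{shadow}), the line of $F^{-k}z$ then passes within $O(re^{-\omega k})$ of this endpoint. A line carries a bounded number of chords and $F$ preserves the measure. So these $z$ form a set of measure $\sum_kO(re^{-\omega k})=O(r)$, uniformly in $\eps$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{rays}}

\emph{The function $m_f$.} Let $g\in L^\infty(SM)$ have mean zero, and let $\beta$ be a measurable function on $\Sp$ with $|\beta|\le1$. For fixed $T$, we have $\Xi\circ\Phi^{-t}=\Xi$ for all $t\in[0,T]$, outside a set whose measure tends to zero with $\eps$. Hence, uniformly in $\beta$,
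\[
\int\beta(\Xi)\,g\,dL=\int\beta(\Xi)\Big(\frac1T\int_0^Tg\circ\Phi^{-t}dt\Big)dL+o(1).
\]
By the ergodic theorem, the left-hand side tends to zero with $\eps$, uniformly in $\beta$. Take for $g$ the function $1_Q(x)f(v)$ minus its mean, where $Q\subset M$. By (\ref{area}), we get
\begin{equation}\label{weak}
\int_{\Sp}\Big|\int_Q(m_f-\bar f\sigma_\eps^2)\,dx\Big|\,d\xi\longrightarrow0 .
\end{equation}

To remove the average over $Q$, extend $m_f$ and $m^r$ by zero outside $M$, and let $|y|\le r^2$ with $r\le\frac12$. Match a wave at $(x,\xi)$ with a wave at $(x+y,\xi)$ if they are joined by a lift under $\pi$ of the segment between these points, and if at least one of them is $r$-wide. Lifts under a local diffeomorphism are unique, so this matching is one-to-one. It involves every $r$-wide wave at either point. By (\ref{wide}),
\[
|m_f(x+y,\xi)-m_f(x,\xi)|\le C_f\big(r\,m_1(x,\xi)+m^r(x,\xi)+m^r(x+y,\xi)\big).
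\]
Since $\|m_1\|_{L^1}=2\pi|M|$, the function $m_f$ differs by $O(r+\|m^r\|_{L^1})$ in $L^1$ from its average in $x$ over the squares of a grid of mesh $r^2/2$. The same holds for $1_M(x)\bar f\sigma_\eps^2$, with an error $O(r^2)$. We apply (\ref{weak}) to the intersections of the squares with $M$, and conclude by Lemma \ref{widelemma}.

\medskip
\emph{The function $\delta$.} An $r$-wide wave persists on $B(x,r^2)$, where its intensity changes by a factor at most $2$. Therefore
\[
\delta(x,\xi)\le m^r(x,\xi)+\frac{2}{\pi r^4}\,\sup_{k\in\Z}\int_M\ \sum_{2^{k-1}\le I_j<2^{k+2}}I_j(x',\xi)\,dx' .
\]
By Lemma \ref{widelemma} and (\ref{area}), it is enough to show that the sets
\[
Z=\{\rho\in\mathcal R:\ 2^{k(\Xi(\rho))-1}\le I(\rho)<2^{k(\Xi(\rho))+2}\}
\]
satisfy $L(Z)\to0$, uniformly over measurable functions $k:\Sp\to\Z$.

Let $J^u$ be an unstable Jacobi field along the orbit of $\rho$. By the last assertion of Lemma \ref{inclination}, for fixed $t$ the ratio $I(\Phi^{-t}\rho)/I(\rho)$ converges in measure to $|J^u(0)|/|J^u(-t)|$ as $\eps\to0$. For almost every $\rho$, this limit tends to infinity with $t$. Given $\kappa>0$, we may thus choose $T$ such that, for every $N$ and all small enough $\eps$, we have
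\[
\Xi(\Phi^{-iT}\rho)=\Xi(\rho)\quad\text{and}\quad I(\Phi^{-iT}\rho)>8I(\rho),\qquad 1\le i\le N,
\]
outside a set $Z'$ of measure at most $\kappa$. If $\rho\in Z\setminus Z'$, none of the points $\Phi^{-iT}\rho$ lies in $Z$. So the sets $\Phi^{-iT}(Z\setminus Z')$, $1\le i\le N$, are disjoint, and $L(Z)\le\kappa+2\pi|M|/N$.

\medskip
\emph{The function $\alpha$.} By (\ref{area}), $\|\alpha\|_{L^1}$ is the measure of the set where $\Xi(x,v)=\Xi(x,-v)$. At almost every point of this set, the two sides have the same differential. Both are functions of the chord $z$ through $(x,v)$. By Lemma \ref{inclination}, the kernel of the first differential converges in measure to $E^u(z)$. By time reversal, the kernel of the second converges in measure to $E^s(z)$. These lines are distinct, so $\|\alpha\|_{L^1}\to0$. \qed

\section{Generalized eigenfunctions}\label{s:eigen}

We return to the setting of section \ref{s:rays}; the only dynamical assumption in this section is (\ref{escape}). On $U_j$, let $\phi_j$ and $a_j$ be the phase and the amplitude that geometrical optics gives to the wave $e^{i\lambda x\cdot\xi}$ reflected along the $j$-th ray. Thus $\nabla_x\phi_j=v_j$, and $a_j$ is $I_j^{1/2}$ times a constant of modulus one, which accounts for reflections and caustics. We extend $a_je^{i\lambda\phi_j}$ by zero outside $U_j$.

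Norms without a subscript are those of $L^2(D\times\Sp)$. By (\ref{area}), $\sum_j\|a_j\|^2=2\pi|D|$. We write $\tau_N=\sum_{j>N}\|a_j\|^2$.

\begin{theorem}\label{expansion}
Suppose that (\ref{escape}) holds. There is a set $\mathcal F$ of density one such that, for every $N$,
\[
\lim_{\substack{\lambda\to\infty\\ \lambda\in\mathcal F}}\ \Big\|E_\lambda-\sum_{j\le N}a_je^{i\lambda\phi_j}\Big\|^2=\tau_N .
\]
\end{theorem}

We first show that each ray is present in $E_\lambda$ with the expected amplitude. We then show that the rays account for all the mass. Choose $r_0$ with $\overline D\cup\partial\Omega\subset B_{r_0}$, and let $Q_\lambda$ be the norm of $E_\lambda$ in $L^2((\Omega\cap B_{5r_0})\times\Sp)$.

\subsection{The contribution of one ray}

\begin{lemma}\label{profile}
For every $\psi\in C_c^\infty(U_j)$, we have $\langle E_\lambda,\psi e^{i\lambda\phi_j}\rangle=\langle a_j,\psi\rangle+O\big(\lambda^{-1}(1+Q_\lambda)\big)$.
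\end{lemma}

\begin{proof}
We may assume that $\psi$ has small support. We argue for fixed $\xi$, all estimates being uniform. The rays through the support of $\psi(\cdot,\xi)$ form a thin tube, which is reflected finitely many times, transversally and at smooth points.

Let $\beta$ be the function on the unfolded tube which vanishes downstream of the support of $\psi$ and satisfies $a_j\,v_j\cdot\nabla\beta=-\psi$. Upstream of this support it is constant along rays. We cut it off in the region $-4r_0<x\cdot\xi<-3r_0$ of the incoming beam, and set $\psi_0=\xi\cdot\nabla\beta$ there. Conservation of the flux of $I_jv_j$ gives
\begin{equation}\label{flux}
\int\overline{\psi_0}\,dx=\int a_j\overline\psi\,dx .
\end{equation}
We now use the standard construction of Lagrangian quasimodes along transversally reflected rays, which is valid through caustics (see e.g.\ \cite{GM}). Multiplying the symbol of the reflected plane wave by $\beta$, we obtain a function $w$ in the domain of the Dirichlet Laplacian, supported near the tube, with
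\[
(\Delta+\lambda^2)w=2i\lambda\big(\psi_0e^{i\lambda x\cdot\xi}-\psi e^{i\lambda\phi_j}\big)+O_{L^2}(1).
\]
The left-hand side is orthogonal to $E_\lambda(\cdot,\xi)$. Up to the stated error, we may therefore pair $E_\lambda$ with $\psi_0e^{i\lambda x\cdot\xi}$ instead of $\psi e^{i\lambda\phi_j}$.

Write $E_\lambda=e^{i\lambda x\cdot\xi}+u$. The first term contributes (\ref{flux}). Let $\chi\in C_c^\infty(B_{2r_0})$ equal $1$ on $B_{r_0}$. Since $u$ is outgoing, $(1-\chi)u=R_0[\Delta,\chi]u$, where $R_0$ is the free outgoing resolvent. The phase $x'\cdot\xi-|x-x'|$ has no critical point in $x'\in\operatorname{supp}\psi_0$ when $x\in B_{2r_0}$. Hence $R_0^*(\psi_0e^{i\lambda x\cdot\xi})$ and its derivatives are $O(\lambda^{-\infty})$ on $B_{2r_0}$. After integration in $\xi$, the contribution of $u$ is $O(\lambda^{-\infty})(1+Q_\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}

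The distorted plane waves diagonalise the Dirichlet Laplacian of $\Omega$ (see e.g.\ \cite{Leis}). Its heat kernel therefore satisfies
\[
p_t(x,x)=\frac1{4\pi^2}\int_0^\infty\!\!\int_{\Sp}e^{-t\lambda^2}|E_\lambda(x,\xi)|^2\,d\xi\,\lambda\,d\lambda .
\]
For every $x\in\Omega$, we have $4\pi t\,p_t(x,x)\le1$, and $4\pi t\,p_t(x,x)\to1$ as $t\to0$. By Karamata's theorem,
\begin{equation}\label{weyl}
\frac2{\Lambda^2}\int_0^\Lambda\!\!\int_{\Sp}|E_\lambda(x,\xi)|^2\,d\xi\,\lambda\,d\lambda\longrightarrow2\pi ,
\end{equation}
and the left-hand side is at most $2\pi e$. In particular, $\mathcal F_0=\{\lambda:Q_\lambda\le\lambda^{1/2}\}$ has density one.

Let $\psi_j\in C_c^\infty(U_j)$ for $j\le N$. The functions $\psi_je^{i\lambda\phi_j}$ are asymptotically orthogonal, because the $v_j$ are distinct. By Lemma \ref{profile}, as $\lambda\to\infty$ in $\mathcal F_0$,
\begin{equation}\label{bessel}
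\Big\|E_\lambda-\sum_{j\le N}\psi_je^{i\lambda\phi_j}\Big\|^2=\big(\|E_\lambda\|^2-2\pi|D|\big)+\tau_N+\sum_{j\le N}\|a_j-\psi_j\|^2+o(1).
\end{equation}
The left-hand side is non-negative, and $N$ and the $\psi_j$ are arbitrary. So the negative part of $\|E_\lambda\|^2-2\pi|D|$, which is bounded, tends to zero along $\mathcal F_0$. By (\ref{weyl}), the mean of $\|E_\lambda\|^2-2\pi|D|$ over $[0,\Lambda]$ for the measure $\lambda\,d\lambda$ tends to zero. The same then holds for its absolute value. Hence $\|E_\lambda\|^2\to2\pi|D|$ along some $\mathcal F\subset\mathcal F_0$ of density one. We conclude by letting $\psi_j\to a_j$ in (\ref{bessel}). \qed

\section{A central limit theorem for plane waves}\label{s:clt}

We write $\Mean$ for the mean value of a quasi-periodic function on $\R^2$, that is, the limit of its averages over $B_R$ as $R\to\infty$. We denote by $\|\cdot\|_p$ the corresponding $L^p$ norms. Consider unit vectors $v_1,\dots,v_N$ and non-zero vectors $w_1,\dots,w_N$ in $\R^2$ such that
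\begin{equation}\label{relations}
\text{for all }n\in\Z^N,\qquad \sum_jn_jv_j=0\ \Longrightarrow\ \sum_jn_jw_j=0 .
\end{equation}

\begin{proposition}\label{clt}
Assume (\ref{relations}), and that $v_i\neq\pm v_j$ for $i\ne j$. Let $S(y)=\re\sum_jc_je^{iv_j\cdot y}$, where $\sum_j|c_j|^2\le A$ and
\[
\sum_{2^k\le|w_j|<2^{k+1}}|c_j|^2\le\delta\qquad\text{for all }k\in\Z .
\]
Then
\[
\Big|\Mean\,e^{iS}-\exp\Big(-\frac14\sum_j|c_j|^2\Big)\Big|\le C_A\,\delta^{1/6}.
\]
\end{proposition}

\begin{proof}
We may assume that $\delta$ is small. All constants depend only on $A$.

\emph{Step 1: integration by parts.} Let $H$ be the closure of $\{(v_j\cdot y)_j:y\in\R^2\}$ in the torus $(\R/2\pi\Z)^N$, with coordinates $\vartheta_j$. We view $S$ as a function on $H$, so that $\Mean$ is integration against the Haar measure. By (\ref{relations}), for each $e\in\R^2$ the point $(w_j\cdot e)_j$ is killed by every character which is trivial on $H$. It therefore belongs to $H$. It follows that the two components of
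\[
\mathcal D=\sum_jw_j\,\partial_{\vartheta_j}
\]
generate translations of $H$, so that $\Mean[\mathcal D\Psi]=0$ for every smooth function $\Psi$.

\emph{Step 2: blocks.} Let $K\ge2$ be an integer. Gather the dyadic ranges of $|w_j|$ into consecutive groups of $K$ ranges, and discard every $K$-th group. We may do this so that the discarded terms have $\sum|c_j|^2\le A/K$. This changes both quantities in the statement by $O(K^{-1/2})$. The remaining indices form non-empty blocks $\mathcal J_1,\dots,\mathcal J_p$, ordered by decreasing $|w_j|$. If $\omega_k=\min_{j\in\mathcal J_k}|w_j|$, then
\begin{equation}\label{lacunary}
|w_j|\le2^{-K(l-k)}\omega_k\qquad\text{for }j\in\mathcal J_l,\ l>k .
\end{equation}
Set
\[
X_k=\re\sum_{j\in\mathcal J_k}c_je^{i\vartheta_j},\qquad s_k^2=\Mean X_k^2=\frac12\sum_{j\in\mathcal J_k}|c_j|^2\le K^2\delta,\qquad s^2=\sum_ks_k^2\le A .
\]

\emph{Step 3: the quadratic variation.} A non-zero vector of the plane is a sum of two unit vectors in at most one way, up to order. The frequencies of $X_k^2-s_k^2$ are the non-zero vectors $\pm v_i\pm v_j$ with $i,j\in\mathcal J_k$. Hence $\|X_k^2-s_k^2\|_2^2\le2s_k^4$, and these functions are orthogonal for distinct $k$. Writing $V=\sum_kX_k^2$, we get
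\begin{equation}\label{zygmund}
\|X_k\|_4^4\le3s_k^4,\qquad\|V-s^2\|_2\le CK\delta^{1/2}.
\end{equation}
The first estimate also applies to the components of $\mathcal DX_l$. With (\ref{lacunary}), it gives
\begin{equation}\label{slow}
\|\mathcal DX_l\|_4\le C\,2^{-K(l-k)}\omega_ks_l\qquad\text{for }l>k .
\end{equation}

\emph{Step 4: telescoping.} Choose $g\in C_c^\infty(\R)$ with $g(t)=e^{t/2}$ on $[0,A+1]$. Put
\[
S_k=\sum_{l\ge k}X_l,\qquad V_k=\sum_{l\ge k}X_l^2,\qquad \Psi_k=e^{iS_k}g(V_k),
\]
so that $\Psi_{p+1}=1$. Taylor's formula in the variable $X_k$ gives
\[
\Psi_k-\Psi_{k+1}=iX_k\Psi_{k+1}+X_k^2\,e^{iS_{k+1}}\big(g'-\tfrac12g\big)(V_{k+1})+O(|X_k|^3).
\]
We sum over $k$ and take means. By (\ref{zygmund}), the remainders contribute $O(\sum s_k^3)=O(K\delta^{1/2})$. The second term vanishes unless $V\ge A+1$. Its sum over $k$ is therefore bounded by $CV1_{V\ge A+1}\le C|V-s^2|$, and it also contributes $O(K\delta^{1/2})$.

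For the first term, write $X_k=\mathcal D\cdot Y_k$, where
\[
Y_k=\re\sum_{j\in\mathcal J_k}\frac{c_jw_j}{i|w_j|^2}\,e^{i\vartheta_j},\qquad\|Y_k\|_2\le\frac{s_k}{\omega_k}.
\]
We have $|\mathcal D\Psi_{k+1}|\le C\sum_{l>k}(1+|X_l|)|\mathcal DX_l|$. By Step 1, (\ref{zygmund}) and (\ref{slow}),
\[
|\Mean[X_k\Psi_{k+1}]|=|\Mean[Y_k\cdot\mathcal D\Psi_{k+1}]|\le C\sum_{l>k}2^{-K(l-k)}s_ks_l ,
\]
and the sum of these terms over $k$ is $O(2^{-K})$.

Thus $\Mean[e^{iS_1}g(V)]=1+O(2^{-K}+K\delta^{1/2})$. By (\ref{zygmund}), we may replace $g(V)$ by $g(s^2)=e^{s^2/2}$ with the same error. Including the error of Step 2, the total is $O(K^{-1/2}+K\delta^{1/2})$. We take $K=\lceil\delta^{-1/3}\rceil$.
\end{proof}

\begin{corollary}\label{field}
Consider a sequence of finite sums $f(y)=\sum_jb_je^{iv_j\cdot y}$, each with distinct unit vectors $v_j$ and with non-zero vectors $w_j$ satisfying (\ref{relations}). Suppose that along the sequence
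\begin{itemize}
\item the measure with mass $|b_j|^2$ at each $v_j$ converges weakly to $d\theta/2\pi$;
\item $\sup_k\sum_{2^k\le|w_j|<2^{k+1}}|b_j|^2$ tends to zero;
\item the sum of $|b_j|^2$ over those $j$ for which $-v_j$ is also a frequency tends to zero.
\end{itemize}
Then $\Mean_y\,G(f(y+\cdot))\to\E\,G(\Be)$ for every bounded continuous $G$ on $C^k(\overline B_R)$.
\end{corollary}

\begin{proof}
Every derivative of $f$ has mean square at most $\sum|b_j|^2$. By the Sobolev embedding, the laws of $f(y+\cdot)$ are tight, so it is enough to consider finite-dimensional distributions. We may drop the terms of the third condition, whose mean square tends to zero. Given $\zeta_m\in\mathbb C$ and $y_m\in\R^2$, set $P(v)=\sum_m\zeta_me^{iv\cdot y_m}$. Proposition \ref{clt}, with $c_j=b_jP(v_j)$, gives
\[
\Mean_y\exp\Big(i\re\sum_m\zeta_mf(y+y_m)\Big)\longrightarrow\exp\Big(-\frac14\int_{\Sp}|P|^2\frac{d\theta}{2\pi}\Big).
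\]
This is the characteristic function of the vector $(\Be(y_m))_m$.
\end{proof}

\section{Proof of Theorem \ref{berry}}\label{s:proof}

Let $\mathcal F_\eps$ be given by Theorem \ref{expansion} with $D=M$. Theorem \ref{berry} says that the law of the rescaled wave converges weakly to that of $\Be$, in $\nu_\eps$-probability. Bounded Lipschitz functions generate the weak topology, so we may assume that $G$ is Lipschitz.

Choose $N=N(\eps)$ such that $\tau_N\le\eps$. Let $\mathbb P_\eps$ be the probability measure $|U|^{-1}dx\,d\nu_\eps(\xi)$ on $U\times\Sp$.

\subsection{The local sums of plane waves}

For $\vartheta\in(\R/2\pi\Z)^N$, set
\[
f_{x,\xi,\vartheta}(y)=\frac1{\sigma_\eps(\xi)}\sum_{j\le N}a_j(x,\xi)\,e^{i\vartheta_j}e^{iv_j(x,\xi)\cdot y},\qquad
\mathcal E_\eps(x,\xi)=\sup_\vartheta\big|\Mean_yG(f_{x,\xi,\vartheta}(y+\cdot))-\E\,G(\Be)\big| .
\]
We claim that
\begin{equation}\label{claim}
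\int\mathcal E_\eps\,d\mathbb P_\eps\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}

For each $n\in\Z^N$, the function $\sum n_jv_j$ is smooth on the open set $\bigcap_{n_j\ne0}U_j$. Its differential vanishes at almost every point of its zero set. Hence, for almost every $(x,\xi)$, condition (\ref{relations}) holds with $w_j=\partial_\xi v_j$. By (\ref{vanvleck}), $|w_j|=I_j$.

The density of $\mathbb P_\eps$ is a constant multiple of $\sigma_\eps^2$. By Theorem \ref{rays} and the choice of $N$, the quantities
\[
\frac{m_f}{\sigma_\eps^2}-\bar f,\qquad\frac{\delta}{\sigma_\eps^2},\qquad\frac{\alpha}{\sigma_\eps^2},\qquad\frac1{\sigma_\eps^2}\sum_{j>N}I_j
\]
tend to zero in $\mathbb P_\eps$-probability, for each Lipschitz $f$. The hypotheses of Corollary \ref{field} do not involve the phases $\vartheta$. That corollary therefore shows, by contradiction, that $\mathcal E_\eps(x,\xi)$ is as small as we like once these quantities are small enough, for sufficiently many $f$ in a countable dense family. Since $\mathcal E_\eps$ is bounded, (\ref{claim}) follows.

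\subsection{Comparison with the distorted plane wave}

Fix $\eps$, and let $\lambda\to\infty$ in $\mathcal F_\eps$. Write $u_{x,\xi}(y)=E_\lambda(x+y/\lambda,\xi)/\sigma_\eps(\xi)$, and take $\vartheta_j=\lambda\phi_j(x,\xi)$. Locally uniformly in $y$,
\[
(a_je^{i\lambda\phi_j})(x+y/\lambda,\xi)-(a_je^{i\lambda\phi_j})(x,\xi)\,e^{iv_j\cdot y}\longrightarrow0\qquad\text{in }L^2(dx\,d\xi).
\]
This is clear if $a_j$ is replaced by an element of $C_c^\infty(U_j)$, and follows in general by density. Theorem \ref{expansion} then gives, for every disc $B\subset\R^2$,
\[
\limsup_\lambda\int\|u_{x,\xi}-f_{x,\xi,\vartheta}\|_{L^2(B)}^2\,d\mathbb P_\eps\le C|B|\eps .
\]
Both functions solve $(\Delta+1)u=0$ on $B$ when $\lambda$ is large. By elliptic regularity,
\begin{equation}\label{compare}
\limsup_\lambda\int\big|G(u_{x,\xi}(y+\cdot))-G(f_{x,\xi,\vartheta}(y+\cdot))\big|\,d\mathbb P_\eps\le C\eps^{1/2},
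\end{equation}
with $C$ independent of $y$ and $\eps$.

Next, $u_{x,\xi}(y+\cdot)=u_{x+y/\lambda,\xi}$. Hence $\int_UG(u_{x,\xi}(y+\cdot))dx=\int_UG(u_{x,\xi})dx+o(1)$, uniformly in $\xi$. We average this over $y\in B_T$ and use (\ref{compare}). The upper limit in $\lambda$ in Theorem \ref{berry} is then at most
\[
C\eps^{1/2}+\int\sup_\vartheta\Big|\frac1{|B_T|}\int_{B_T}G(f_{x,\xi,\vartheta}(y+\cdot))\,dy-\E\,G(\Be)\Big|\,d\mathbb P_\eps .
\]
For fixed $(x,\xi)$, the average over $B_T$ converges to $\Mean_y$ as $T\to\infty$, uniformly in $\vartheta$. Indeed, $G(f_{x,\xi,\vartheta})$ is a uniform limit of trigonometric polynomials in $\vartheta$. By dominated convergence, the upper limit is at most $C\eps^{1/2}+\int\mathcal E_\eps\,d\mathbb P_\eps$. We conclude by (\ref{claim}). \qed

\section{Nodal domains}\label{s:nodal}

We now prove Theorem \ref{nodal}. By the Faber--Krahn inequality, there is $A_0>0$ such that every nodal domain counted by $\mathcal N_\lambda(\xi)$ has area at least $A_0\lambda^{-2}$. Likewise, every bounded nodal domain of $\re\Be$ has area at least $A_0$.

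For $u\in C^1(\overline B_R)$ with $\re u(0)\ne0$, let $W$ be the component of $B_R\cap\{\re u\neq0\}$ containing the origin. Define
\[
G_R^+(u)=\min(A_0^{-1},|W|^{-1}),\qquad G_R^-(u)=G_R^+(u)\,1_{\overline W\subset B_R}.
\]
If $\re u(0)=0$, set $G_R^+(u)=A_0^{-1}$ and $G_R^-(u)=0$. The function $G_R^+$ is upper semicontinuous. The function $G_R^-$ is lower semicontinuous at every $u$ such that $\re u$ has no singular zero. By Bulinskaya's lemma, this is almost surely the case for $\Be$.

The number $\mathcal N_\lambda(\xi)$ is the integral, over the union of the domains it counts, of the inverse area of the domain containing the point. Hence, for $U\Subset M$ and $\lambda$ large,
\[
\int_UG_R^-(u_{x,\xi})\,dx\ \le\ \frac{\mathcal N_\lambda(\xi)}{\lambda^2}\ \le\ \int_UG_R^+(u_{x,\xi})\,dx+\frac{|M\setminus U|}{A_0}.
\]
Let $\kappa>0$. By Theorem \ref{berry} and the portmanteau theorem, we have
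\[
|U|\,\E\,G_R^-(\Be)-\kappa\ \le\ \frac{\mathcal N_\lambda(\xi)}{\lambda^2}\ \le\ |U|\,\E\,G_R^+(\Be)+\frac{|M\setminus U|}{A_0}+\kappa
\]
outside a set of directions whose $\nu_\eps$-measure vanishes in the double limit. Moreover, $\mathcal N_\lambda(\xi)\le\lambda^2|M|/A_0$ for every $\xi$. Since $U$ and $\kappa$ are arbitrary, it remains to check that $\E\,G_R^\pm(\Be)\to c_{NS}$ as $R\to\infty$.

The functions $G_R^\pm$ converge monotonically to limits $G_\infty^\pm$. Consider the integral $\int_{B_T}G_\infty^\pm(\Be(y+\cdot))\,dy$. A nodal domain of $\re\Be$ contributes exactly $1$ to it if it is contained in $B_T$, and at most $1$ in any case. The other domains which meet $B_T$ also meet the circle $\partial B_T$. Their number is at most one plus the number of zeros of $\re\Be$ on this circle, whose expectation is $O(T)$ by the Kac--Rice formula. Since $\Be$ is stationary,
\[
|B_T|\,\E\,G_\infty^\pm(\Be)=(c_{NS}+o(1))|B_T|+O(T).
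\]
Letting $T\to\infty$ gives $\E\,G_\infty^\pm(\Be)=c_{NS}$. \qed

\end{document}
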